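# Exact small-scale limits of the instantaneous dimension in stochastic Lorenz-63 systems and other diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The instantaneous scale-dependent dimension combines a time series decomposition with extreme value statistics of recurrences. Simulations of the Lorenz-63 system suggest that it can separate additive from multiplicative noise. We determine its small-scale limit for every stochastic differential equation with polynomial coefficients and nonzero noise, and for a class of adaptive decompositions that includes the multivariate empirical mode decomposition of fixed-length records. As the time scale $\tau$ and the exceedance probability $p=\tau^\gamma$ tend to zero, the dimension converges to an integer, apart from isolated values of $\gamma$. These integers form a staircase whose steps are computed from the stochastic Taylor expansion. For Lorenz-63 with one Wiener process, the first step has height 1 for additive noise and 3 for multiplicative noise. We also prove a sharp inequality at any fixed threshold. After linear filtering and whitening, the limiting dimension at the origin is at most a universal constant, with equality exactly when the noise covariance does not depend on the state.

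> **Two noisy systems can have similar attractors and very different fast fluctuations. We show which property of the noise a dimension estimate measures at short time scales, and at which resolution it measures it.**

## I. INTRODUCTION

Dimension estimates for noisy systems depend on the resolution in space and in time [1]. Alberti et al. [2] studied this dependence by computing dimensions of partial sums of empirical modes. They later combined the decomposition with the extreme value estimator of local dimension [3], and applied the resulting instantaneous scale-dependent dimension to a turbulent flow [4] and to the Lorenz-63 system [5]. The main finding of Ref. [5] is numerical: additive and multiplicative noise give similar large-scale pictures, but different dimensions at short time scales.

The available theory concerns a fixed measure. It covers observations of a given attractor [6], the failure of the exponential excess law for singular measures [7], and the finite-radius bias for smooth densities [8]. Here the measure degenerates as the time scale shrinks, and the decomposition is nonlinear. In high-frequency statistics, the rank of the noise matrix can be tested by other methods [9], but we shall see that the dimension measures a different quantity. We know of no earlier limit theorem for the dimension of Ref. [5].

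We prove two. Theorem 1 gives the limit for all polynomial equations and almost all power-law thresholds. Theorem 2 gives a necessary and sufficient criterion for state-independent noise at a fixed threshold, including noise of full rank.

Three ideas have antecedents. Ball volumes with several power-law regimes are familiar from the geometry of vector fields [10]. Lemma 3 uses the coefficient-freezing argument of Fournier and Printems [11]. The convexity step in Theorem 2 is a form of the principle that adding an independent variable disperses a log-concave law [12].

## II. METHODS

Consider the Itô equation

$$dX=F(X)\,dt+G(X)\,dW,\qquad X\in\mathbb R^N. \tag{1}$$

Except in Theorem 2 and Lemma 3, we assume that $F$ and $G\not\equiv0$ are polynomial, that solutions do not explode, and that $X_0$ has a density and is independent of $W$.

A *record* is $(X_0,X_\tau,\dots,X_{n\tau})$, with $n$ arbitrary but fixed. Put $\varepsilon=\sqrt\tau$. We realize all records on one probability space, as the values at $u=0,\dots,n$ of the solution of $dX=\varepsilon^2F\,du+\varepsilon G\,dB$, with fixed $X_0$ and Brownian motion $B$. We write $f\ll g$ when $f/g\to0$, and $\tau^\infty=0$.

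### A. Multivariate empirical mode decomposition (MEMD)

A *filter* is a vector $a\in\mathbb R^{n+1}$ with $\sum_ja_j=0$. It extracts the fast component

$$Y^a=\sum_{j=0}^na_jX_{j\tau}.$$

An *adaptive filter* is $Y=Y^{a^\varepsilon}$, where $a^\varepsilon$ is chosen from a fixed finite set of filters by any measurable rule, possibly randomized. It *settles* if $a^\varepsilon$ converges in probability to some $a^0$. Finite wavelet filters are the case of constant $a^\varepsilon$.

In the MEMD [13], one sifting step locates the extrema of the signal projected on finitely many directions. It interpolates the vector signal at those indices by cubic splines and subtracts the mean envelope. Extraction ends when too few extrema remain. We allow any end-point rule that is decided by comparing projected values, is then linear and the same for all coordinates, and reproduces constants.

**Proposition 1.** *If the number of sifting steps is bounded, the sum of the first $k$ modes at a given index is an adaptive filter, whatever the stopping criterion. It settles if the number of steps per mode is fixed and $G^{\mathsf T}v\not\equiv0$ for every projection direction $v$.*

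*Proof.* Once the comparisons are decided, a sifting step is one of finitely many linear maps on the time index, and it annihilates constants. By induction, every intermediate signal is obtained from the record by one of finitely many matrices with equal row sums. For modes these sums are zero, which proves the first claim.

Each comparison tests the sign of $v\cdot Y^\beta$, for a filter $\beta$ in a finite set. If $\beta=0$, it is always a tie. Otherwise $v\cdot Y^\beta/\varepsilon\to v\cdot G(X_0)\sum_j\beta_jB_j$ in probability, and the limit is almost surely nonzero. All the signs therefore converge. ∎

### B. Instantaneous dimension

Let $\nu$ be the law of $Y$ restricted to $a^\varepsilon\ne0$, so that records with no mode are discarded. For a reference state $\zeta$, let $\mu(\rho)=\nu(B(\zeta,\rho))$ be the mass of the closed ball. Given an exceedance probability $p$, which is $1-q$ in the notation of Ref. [5], put $R_p=\inf\{\rho:\mu(\rho)\ge p\}$.

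The instantaneous dimension is the inverse mean excess of $-\log|Y-\zeta|$ over $-\log R_p$:

$$\frac1D=\int_0^1\frac{\mu(\lambda R_p)}{\mu(R_p)}\,\frac{d\lambda}{\lambda}. \tag{2}$$

This is the infinite-sample value of the exponential fit. Unless stated otherwise, the reference state is the current value, $\zeta=Y$, so that $D$ is random.

## III. INSTANTANEOUS SCALE-DEPENDENT DIMENSION

### A. The limit theorems

Let $Z$ collect the iterated Stratonovich integrals of $(u,B_u)$ over the intervals $[j-1,j]$, indexed by Lyndon words and omitting the deterministic time increment. Every iterated integral is a polynomial in these [14]. Any finite set of them has a joint density, by Hörmander's theorem [15] on the free nilpotent group with the time coordinate removed. The stochastic Taylor formula [16], localized to compact sets, gives for every $L$

$$Y^a=\sum_{l=1}^{L-1}\varepsilon^lY^a_l(X_0,Z)+O_{\mathbb P}(\varepsilon^L). \tag{3}$$

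Each $Y^a_l$ is a polynomial in finitely many variables, and $Y^a_1=G(X_0)\sum_ja_jB_j$.

Differentiate the formal series $\sum_l\varepsilon^lY_l^a$ with respect to $(X_0,Z)$. Let $\delta_k(a)$ be the lowest order in $\varepsilon$ among the $k\times k$ minors of this Jacobian, with $\delta_0=0$. Put $e_k=\delta_k-\delta_{k-1}$, with $e_k=\infty$ if all those minors vanish or $k>N$.

The $e_k$ are the Smith normal form exponents of the Jacobian, over power series in $\varepsilon$ with rational-function coefficients. Hence they are nondecreasing, and $\min(e_k,L)$ is determined by the truncation (3). For $a\neq0$ we have $e_1=1$. Define

$$\gamma_0=0,\qquad\gamma_k(a)=\tfrac12\sum_{i\le k}(e_{k+1}-e_i).$$

**Theorem 1 (dimension staircase).** *Let the adaptive filter settle, and fix $\Gamma>0$. There is a finite set $E\subset\mathbb Q$ with the following property. Let $(\tau,p)\to(0,0)$ along a sequence such that $p\ge\tau^\Gamma$ and, for each $\gamma\in E$, $p/\tau^\gamma$ tends to $0$ or $\infty$. Suppose that $a\ne0$, $\mathbb P(a^0=a)>0$, and*

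$$\tau^{\gamma_k(a)}\ll p\ll\tau^{\gamma_{k-1}(a)}.$$

*Then, in probability on the event $a^0=a$,*

$$D\to k,\qquad\frac{\mu(\lambda R_p)}{\mu(R_p)}\to\lambda^k\quad(\lambda>0). \tag{4}$$

*The condition involving $E$ can be dropped in the following* flat case*. All nonzero filters in use share $e_1,\dots,e_k$; their terms $Y_l$ with $l<f$ take values in one $k$-dimensional subspace $V$; and $p\gg\tau^{(kf-\delta_k)/2}$. For $k=N$ one may take $f=\infty$.*

The second limit in (4) says that the excesses become exponentially distributed, as the method assumes.

**Corollary 1 (first step).** *Let $d_*$ be the generic rank of the map $(\mathbf x,v)\mapsto G(\mathbf x)v$. If the filter settles, $p\to0$ and $p=\tau^{o(1)}$, then $D\to d_*$ in probability on $a^0\ne0$. The number $d_*$ is at least the generic rank $d_G$ of $G$. Equality holds if and only if all the matrices $G(\mathbf x)$ map into one subspace of dimension $d_G$.*

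Thus the dimension exceeds the rank of the noise exactly when the space of noise directions turns with the state.

**Corollary 2 (arbitrary stopping criteria).** *For any adaptive filter, settling or not, and any $\alpha>0$,*

$$\frac{\log\mu(\tau^\alpha)}{\log\tau}-\sum_{i=1}^N\Big(\alpha-\frac{e_i(a^\varepsilon)}2\Big)_+\to0$$

*in probability on $a^\varepsilon\neq0$.*

For noise of full rank, the staircase has the single value $N$. To separate noise types in that case we keep $p$ fixed. Let $\chi_\ell$ be the distribution function of the norm of a standard Gaussian vector in $\mathbb R^\ell$, and put

$$D^*_\ell(p)=p\Big/\int_0^{\chi_\ell^{-1}(p)}\chi_\ell(\rho)\frac{d\rho}\rho .$$

**Theorem 2 (sharp criterion at a fixed threshold).** *Let $X$ be a stationary solution of (1), with $F$ locally Lipschitz and $G$ Lipschitz. Assume that $F(X_0)$ and $G(X_0)$ are square integrable and that $G(X_0)\ne0$ almost surely. Let $\Sigma=\mathbb E\,GG^{\mathsf T}(X_0)$ have rank $\ell$, and choose $H$ with $H\Sigma H^{\mathsf T}=I_\ell$.*

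*Fix a filter $a\neq0$ and $p\in(0,1)$. As $\tau\to0$, the dimension (2) of the law of $HY^a$ at $\zeta=0$ converges to a limit $D_0(p)$, and*

$$D_0(p)\le D^*_\ell(p).$$

*Equality holds if and only if $GG^{\mathsf T}(X_0)$ is almost surely constant.*

The proof shows that $\Sigma$ is a known multiple of $\lim\mathbb E[Y^aY^{a\mathsf T}]/\tau$. The criterion therefore needs no knowledge of $F$ or $G$.

### B. Geometry of the fast component

Let $P_\varepsilon:\mathbb R^d\to\mathbb R^N$ be polynomial in $(\varepsilon,\omega)$. Define its exponents $e_i$ from the Jacobian in $\omega$ as above, and let $K$ of them be finite.

**Lemma 1.** *Near almost every $\omega$ there are analytic coordinates $w=\Phi_\varepsilon(\omega)$, analytic also in $\varepsilon$ near $0$, such that after a permutation of the target coordinates*

$$P_\varepsilon=A_0(\varepsilon)+\sum_{i=1}^K\varepsilon^{e_i}A_i(\varepsilon,w_1,\dots,w_i). \tag{5}$$

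*Each $A_i$ with $i\geq1$ is analytic, its first $i-1$ components vanish, and its $i$th component is $w_i$.*

*Proof.* Suppose that on a coordinate box we have $l$ such terms, with exponents $f_1\le\dots\le f_l$, plus a remainder $\varepsilon^{f_l}U$ whose first $l$ components vanish. Initially $l=f_0=0$.

Fix a value of $(w_{l+1},\dots,w_d)$ and absorb the restriction of $U$ to that value into $A_l$. Then $U$ vanishes on this slice. If $U\equiv0$, stop. Otherwise write the remainder as $\varepsilon^{f_{l+1}}\tilde U$, with $f_{l+1}\geq f_l$ and $\tilde U|_{\varepsilon=0}\not\equiv0$.

Some derivative $\partial\tilde U_i/\partial w_j$ with $i,j>l$ is then nonzero at $\varepsilon=0$, outside a null set. Permute so that $i=j=l+1$. By the inverse function theorem, $\tilde U_{l+1}$ can locally replace $w_{l+1}$ as a coordinate. Splitting off this component completes the induction step. Countably many boxes suffice at each step.

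The nonzero columns of the resulting Jacobian form a unit lower triangular matrix times $\operatorname{diag}(\varepsilon^{f_i})$. The lowest order of its $k\times k$ minors is $f_1+\dots+f_k$. By the Cauchy–Binet formula this order is unchanged by $\Phi_\varepsilon$, so $f_i=e_i$. ∎

A *sheet* is the image $\kappa$ under $P_\varepsilon$ of a measure $h\,d\omega$, where $h\ge0$ is continuous and supported in a compact box $Q$. We require $Q$ to lie in the interior of a compact box $Q'$ within one such chart.

**Lemma 2.** *Let $k\geq1$, $\varepsilon^{e_{k+1}}\ll R\ll\varepsilon^{e_k}$, and $p_*=R^k\varepsilon^{-\delta_k}$.*

(a) *For all $\zeta$ and $\rho$, $\kappa(B(\zeta,\rho))\le Cp_*(\rho/R)^k$.*

(b) *There is a continuous $g\ge0$ on $Q'$, positive where $h$ is, with the following property. If $\omega=\omega_\varepsilon\in Q'$ and $|\zeta-P_\varepsilon(\omega)|=o(R)$, then $\kappa(B(\zeta,\lambda R))=p_*(g(\omega)\lambda^k+o(1))$ for each $\lambda>0$.*

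(c) *The set $P_\varepsilon(Q)$ can be covered by $O(1/p_*)$ balls of radius $R$.*

(d) *Suppose that $\zeta$ and $P_\varepsilon(Q')$ lie within $o(R)$ of a fixed $k$-dimensional subspace $V$. If $\operatorname{dist}(\zeta,P_\varepsilon(Q))=O(R)$, then $\operatorname{dist}(\zeta,P_\varepsilon(Q'))=o(R)$.*

*Proof.* The first $k$ components of (5) are an injective triangular function of $(w_1,\dots,w_k)$, with Jacobian $\varepsilon^{\delta_k}$. Their density is therefore at most $C\varepsilon^{-\delta_k}$, which gives (a).

Fix $w^\circ$ and put $v_i=\varepsilon^{e_i}(w_i-w_i^\circ)/R$ for $i\le k$. If $|P_\varepsilon(w)-P_\varepsilon(w^\circ)|=O(R)$, the triangular form shows successively that $v_1,\dots,v_k$ are bounded. For bounded $v$, uniformly in $w''=(w_{k+1},\dots,w_d)$,

$$\frac{P_\varepsilon(w)-P_\varepsilon(w^\circ)}R=Tv+o(1). \tag{6}$$

Column $j$ of $T$ is the sum of $\partial_jA_i(0,w^\circ)$ over $j\leq i\le k$ with $e_i=e_j$. So $T$ is unit lower triangular, of rank $k$. The errors in (6) are $O(\varepsilon)$, $O(R/\varepsilon^{e_k})$ from Taylor's formula, and $O(\varepsilon^{e_{k+1}}/R)$ from the terms $i>k$.

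The change from $(w_1,\dots,w_k)$ to $v$ has volume factor $p_*$. The density of $h\,d\omega$ in the coordinates $w$ converges uniformly to a continuous function $\tilde h$. Hence (b) holds with

$$g=\operatorname{vol}\{v:|Tv|\le1\}\int\tilde h(w_1^\circ,\dots,w_k^\circ,w'')\,dw''.$$

For (c), cut the coordinate box into cells whose sides in the directions $i\le k$ are a small multiple of $R\varepsilon^{-e_i}$.

For (d), choose $w^\circ$ corresponding to a point of $Q$ whose image is within $O(R)$ of $\zeta$. Along any subsequence on which $T$ converges, (6) forces its limit to have range $V$. Thus $(\zeta-P_\varepsilon(w^\circ))/R=Tv+o(1)$ for some bounded $v$. The corresponding displacement of $w^\circ$ is $o(1)$, so it stays in $Q'$. ∎

The next estimate controls distances below the accuracy of the Taylor expansion.

**Lemma 3.** *Suppose that $G$ is Lipschitz and that $F(X_t)$ and $G(X_t)$ are bounded in $L^2$. Let $a\ne0$ be a filter, $J$ its last nonzero index, and $H$ a matrix. For all $\zeta$ and all $\tau,\rho\in(0,1]$,*

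$$\mathbb P\big(|HY^a-\zeta|\le\varepsilon\rho,\ |HG(X_{(J-\rho)\tau})|\ge\rho^{1/8}\big)\le C\rho^{1/8}.$$

*Proof.* Since $\sum a_j=0$, we have $J\ge1$. Put $t=J\tau$ and $\Delta=\rho\tau$, and write

$$X_t=X_{t-\Delta}+G(X_{t-\Delta})(W_t-W_{t-\Delta})+U.$$

The Itô isometry gives $\mathbb E|U|^2\le C\Delta^2$, so $\mathbb P(|U|>\Delta^{3/4})\le C\rho^{1/2}$.

Condition on the past at time $t-\Delta$, which determines all earlier samples. The Gaussian term of $HY^a$ has a projection with standard deviation at least $|a_J|\rho^{1/8}\Delta^{1/2}$. It falls in a given ball of radius $\varepsilon\rho+C\Delta^{3/4}$ with probability at most $C(\rho^{3/8}+\rho^{1/8})$. ∎

### C. Proof of the staircase

We use two standard facts. The first is the Besicovitch maximal inequality [17]: for finite measures $\nu_1,\nu_2$ on $\mathbb R^N$,

$$\nu_1\{\zeta:\ \nu_2(B(\zeta,\rho))>t\,\nu_1(B(\zeta,\rho))\text{ for some }\rho\}\le C_N\|\nu_2\|/t. \tag{7}$$

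The second concerns a semialgebraic family of real functions of $\varepsilon>0$. Each member is either zero for small $\varepsilon$ or asymptotic to a nonzero multiple of $\varepsilon^q$, with $q$ in a finite subset of $\mathbb Q$ common to the family. Indeed, each graph satisfies a nontrivial polynomial equation of bounded degree, and the Newton–Puiseux theorem applies [18].

*Proof of Theorem 1.*

**Step 1: the exceptional set.** Choose $L>16\Gamma+1$, also exceeding $2\Gamma+e_i(a')$ for every finite exponent of every filter $a'$ in use. Let $P^{a'}_\varepsilon(\omega)$ be the polynomial in (3). Here $\omega$ consists of $X_0$ and finitely many components of $Z$, so it has a density independent of $\varepsilon$. Put

$$R=(p\,\varepsilon^{\delta_k(a)})^{1/k}.$$

The hypotheses give $\varepsilon^{e_{k+1}(a)}\ll R\ll\varepsilon^{e_k(a)}$ and $\varepsilon^L\ll R$. We require three further properties.

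1. Each $a'\ne0$ has an index $k'\ge1$ with $\varepsilon^{e_{k'+1}(a')}\ll R\ll\varepsilon^{e_{k'}(a')}$.
2. For $p'=R^{k'}\varepsilon^{-\delta_{k'}(a')}$, either $p'\ll p$, or $p'\gg p$, or $k'=k$ and $p'=p$.
3. For every $\omega$ and every box $Q$, the ratio $\operatorname{dist}(P^a_\varepsilon(\omega),P^{a'}_\varepsilon(Q))/R$ tends to $0$ or $\infty$.

All three hold if $R/\varepsilon^q\to0$ or $\infty$ for finitely many rational $q$. For the third, use the semialgebraic fact with $\omega$ and the corners of $Q$ as parameters. Let $E$ contain the resulting numbers $(kq-\delta_k(a))/2$, for all $a$ and $k$.

In the flat case, the $N-k$ rows transverse to $V$ have order at least $f$, so $e_{k+1}(a')\ge f$. Also $\varepsilon^f\ll R$. The first two properties then hold with $k'=k$ and $p'=p$, and Lemma 2(d) will replace the third.

**Step 2: approximation by sheets.** Fix a small $\eta>0$. Choose a constant $C_\eta$ and a compact set $\mathcal K$ on which $G\ne0$, such that for small $\varepsilon$ the following event $\Omega$ has probability at least $1-\eta$:

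- $a^\varepsilon=a^0$;
- $|Y-\hat Y|\le C_\eta\varepsilon^L$, where $\hat Y=P_\varepsilon^{a^0}(\omega)$;
- the path stays in $\mathcal K$ up to time $n\tau$.

On each event $a^0=a'\neq0$, the law of $\omega$ has a density. By Lemma 1 and a partition of unity, these densities can be approximated, with total $L^1$ error at most $\eta$, by finite sums of functions $h_j$ that define sheets $\kappa_j$. Put $\kappa=\sum_j\kappa_j$.

Let $\nu'$ and $\kappa'$ be the laws of $Y$ and $\hat Y$ restricted to $\Omega\cap\{a^0\ne0\}$. Then

$$0\le\nu'\le\nu,\qquad\|\nu-\nu'\|\le\eta,\qquad\|\kappa-\kappa'\|\le2\eta.$$

**Step 3: ball masses for the sheets.** Draw $\omega$ from $h_i\,d\omega$, where sheet $i$ belongs to the filter $a$. Consider the contribution of sheet $j$ to a ball about $\hat Y$ of radius at most $\Lambda R$, with $\Lambda$ fixed.

- If $p'\ll p$, it is $o(p)$, by Lemma 2(a).
- If $p'\gg p$, the $\Lambda R$-neighborhood of sheet $j$ is covered by $O(1/p')$ balls of radius $O(R)$, by Lemma 2(c). Each has $\kappa_i$-mass $O(p)$. So sheet $j$ contributes nothing, except with probability $O(p/p')\to0$.
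- If $k'=k$ and $p'=p$, property 3 shows that sheet $j$ is either out of reach or covered by Lemma 2(b). In the flat case, Lemma 2(d) gives the same alternative along subsequences, which suffices.

Sheet $i$ itself contributes a positive term by Lemma 2(b). Hence, in probability,

$$\kappa(B(\hat Y,\lambda R))=p\,(g\lambda^k+o(1)),\qquad\kappa(B(\hat Y,\rho))\le C\,p\,\rho/R\quad(\rho\le\Lambda R). \tag{8}$$

Here $g=\kappa(B(\hat Y,R))/p$ is bounded away from $0$ and $\infty$ in probability. The second bound follows from Lemma 2(a), because $k'\ge1$. Passing to the true law of $\omega$ on $a^0=a$ costs probability at most $\eta$.

**Step 4: return to the process.** Apply (7) with $t=\sqrt\eta$ to the pairs $(\nu',\nu-\nu')$ and $(\kappa',|\kappa-\kappa'|)$. Outside an event of probability $O(\sqrt\eta)$, simultaneously for all $\rho$,

$$\mu(\rho)=(1+O(\sqrt\eta))\,\nu'(B(Y,\rho)),\qquad\kappa'(B(\hat Y,\rho))=(1+O(\sqrt\eta))\,\kappa(B(\hat Y,\rho)).$$

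These implied constants depend only on $N$. Moreover, $\nu'(B(Y,\rho))$ lies between the $\kappa'$-masses of the balls about $\hat Y$ with radii $\rho\pm2C_\eta\varepsilon^L$. Since $\varepsilon^L\ll R$,

$$\mu(\lambda R)=p\,(1+O(\sqrt\eta))(g\lambda^k+o(1)). \tag{9}$$

By monotonicity this is locally uniform in $\lambda>0$. Consequently $R_p/R$ and $\mu(R_p)/p$ are bounded away from $0$ and $\infty$ in probability, and

$$\mu(\lambda R_p)/\mu(R_p)=(1+O(\sqrt\eta))\lambda^k+o(1).$$

It remains to integrate in (2). For $\varepsilon^L\le\rho\le R_p$, the second bound in (8) gives $\mu(\rho)\le Cp\rho/R$, which justifies dominated convergence.

For smaller $\rho$, modify $F$ and $G$ outside $\mathcal K$ to be bounded and Lipschitz. Lemma 3, summed over the filters, gives $\nu'(B(\zeta,\rho))\le C(\rho/\varepsilon)^{1/8}$ for every $\zeta$. Therefore

$$\int_0^{\varepsilon^L}\mu(\rho)\frac{d\rho}\rho=O(\varepsilon^{(L-1)/8})=o(p).$$

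Thus $1/D=(1+O(\sqrt\eta))/k+o(1)$, outside an event of probability $O(\sqrt\eta)+o(1)$. Letting $\eta\to0$ proves (4). ∎

*Proof of Corollary 1.* The number of exponents equal to 1 is the generic rank of $Y_1^a$, which is $d_*$. So $\gamma_{d_*-1}=0$ and $\gamma_{d_*}\ge1/2$, and Theorem 1 applies.

The differential of $G(\mathbf x)v$ has image spanned by the range of $G$ and the vectors $\partial_iG\,v$. Hence $d_*\ge d_G$. Where $G$ has rank $d_G$, let $\Pi(\mathbf x)$ be the orthogonal projection onto the complement of its range.

If $d_*=d_G$, then $\Pi\,\partial_iG=0$. Differentiating $\Pi G=0$ gives $(\partial_i\Pi)(I-\Pi)=0$. Since $\Pi$ is symmetric and $\Pi(\partial_i\Pi)\Pi=0$, it follows that $\partial_i\Pi=0$. So $\Pi$ equals a constant $\Pi_0$ on an open set, and the polynomial $\Pi_0G$ vanishes everywhere. The converse is immediate. ∎

*Proof of Corollary 2.* For a constant filter and irrational $\alpha>1/2$, apply (9) with $R=\tau^\alpha$. Monotonicity in $\alpha$ and the bound $\mu\le1$ extend the conclusion to all $\alpha>0$.

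In general, let $\nu_a$ be the part of $\nu$ on which $a$ is selected. It is dominated by both $\nu$ and the law of $Y^a$. Apply (7) with $\nu_1=\nu_a$, taking each of these two measures as $\nu_2$. On $a^\varepsilon=a$, their ball masses about $Y$ then agree up to a factor that is bounded above and below in probability. ∎

### D. Proof of the fixed-threshold criterion

Put $K_j=\sum_{i\ge j}a_i$, so that $Y^a=\sum_{j=1}^nK_j(X_{j\tau}-X_{(j-1)\tau})$. The Itô isometry gives

$$Y^a/\varepsilon-G(X_0)\sum_jK_j(B_j-B_{j-1})\to0\quad\text{in }L^2.$$

Let $\Xi=HGG^{\mathsf T}(X_0)H^{\mathsf T}$. The range of $G(X_0)$ lies almost surely in that of $\Sigma$, on which $H$ is injective. Hence $\Xi\ne0$ almost surely, and $\Xi$ is constant if and only if $GG^{\mathsf T}(X_0)$ is.

Split a standard Gaussian vector in $\mathbb R^\ell$ into its norm and an independent uniform direction $\theta$. The distribution function of $|HY^a|/(\varepsilon|K|)$ then converges to

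$$\mu_0(\rho)=\mathbb E\,\chi_\ell(\rho/S),\qquad S=(\theta^{\mathsf T}\Xi\theta)^{1/2}>0.$$

This function is continuous and strictly increasing, so the $p$-quantiles converge to $\rho_p=\mu_0^{-1}(p)$. By Lemma 3 and stationarity,

$$\mathbb P(|HY^a|\le\varepsilon\rho)\le\mathbb P(|HG(X_0)|<\rho^{1/8})+C\rho^{1/8}.$$

If $\mathbb E\log^-|HG(X_0)|<\infty$, dominated convergence gives

$$D\to D_0(p)=p\Big/\int_0^{\rho_p}\mu_0(\rho)\frac{d\rho}\rho.$$

Otherwise the integral is infinite, because $S\le|HG(X_0)|$. Fatou's lemma then gives the same conclusion, with $D_0(p)=0$.

Define $\varphi$ on $(0,1)$ by $\varphi(\chi_\ell(\rho))=\int_0^\rho\chi_\ell(t)\,dt/t$. Then

$$\varphi'(\chi_\ell(\rho))=\frac{\chi_\ell(\rho)}{\rho\chi_\ell'(\rho)}=\int_0^1\lambda^{\ell-1}e^{\rho^2(1-\lambda^2)/2}\,d\lambda.$$

The right side is strictly increasing in $\rho$, so $\varphi$ is strictly convex. By Tonelli's theorem and Jensen's inequality,

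$$\int_0^{\rho_p}\mu_0(\rho)\frac{d\rho}\rho=\mathbb E\,\varphi\big(\chi_\ell(\rho_p/S)\big)\ge\varphi\big(\mu_0(\rho_p)\big)=\varphi(p).$$

This is $D_0(p)\le D_\ell^*(p)$. Equality holds exactly when $S$ is almost surely constant, that is, when $\Xi$ is a deterministic multiple of $I_\ell$. Since $\mathbb E\,\Xi=I_\ell$, this is equivalent to $\Xi$ being constant. ∎

## IV. THE LORENZ-63 MODEL AND ITS STOCHASTIC VERSIONS

For $\mathbf x=(x,y,z)$ and $(s,r,b)=(10,28,8/3)$, the drift is [19]

$$F=\big(s(y-x),\ rx-y-xz,\ xy-bz\big).$$

As written in Ref. [5], both stochastic versions are driven by one scalar Wiener process. The additive version has $G=\sigma\mathbf e$, with $\mathbf e=(1,1,1)$. The multiplicative version, taken from Ref. [20], has $G=\sigma\mathbf x$. We also consider three independent Wiener processes, with $G=\sigma I$ or $G=\sigma\operatorname{diag}(x,y,z)$. Throughout, $\sigma>0$.

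Theorem 1 applies to any initial density. We now check our hypotheses for stationary laws.

**Moments.** The function $\mathcal V=x^2+y^2+(z-r-s)^2$ satisfies $F\cdot\nabla\mathcal V\le-2\mathcal V+C$, which excludes explosion. At infinity, the generator applied to $\mathcal V^2$ is at most $(-4+o(1))\mathcal V^2$ for additive noise and $(-4+6\sigma^2+o(1))\mathcal V^2$ for multiplicative noise. Thus the additive models have stationary laws. All stationary laws have fourth moments, provided that $\sigma^2<2/3$ in the multiplicative case. This includes the value $\sigma=0.4$ of Ref. [5].

**Densities.** Scalar noise is not elliptic, so we use Hörmander's theorem, as in Ref. [20]. For constant fields, $[u,[v,F]]=D^2F(u,v)$. In the additive case we obtain the vectors

$$\mathbf e,\qquad D^2F(\mathbf e,\mathbf e)=(0,-2,2),\qquad D^2F(\mathbf e,(0,-1,1))=(0,-1,-1).$$

They span $\mathbb R^3$, so every stationary law has a smooth density.

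In the multiplicative case, the Stratonovich drift is $\tilde F=F-\sigma^2\mathbf x/2$. We have $[\mathbf x,\tilde F]=\mathbf q=(0,-xz,xy)$ and

$$\det(\mathbf x,\mathbf q,[\mathbf q,\tilde F])=x^2z\,\{rx^2+2(b-1)xy-s(y^2+z^2)\}.$$

By analyticity, the set where the bracket condition fails is invariant under the flows of $\mathbf q$ and $\tilde F$ [21]. If $x\ne0$ and $(y,z)\ne0$, the flow of $\mathbf q$ traces a circle on which the determinant is not identically zero. From any other point off the $z$-axis, the flow of $\tilde F$ immediately enters that region. Hence every stationary law that gives no mass to the $z$-axis has a density. We do not prove that such a law exists for multiplicative noise.

## V. RESULTS

Write $m_i=\sum_jj^ia_j$. The condition $m_1=0$ says that the filter removes linear trends. It holds for the MEMD whenever the envelopes reproduce linear sequences.

**Theorem 3.** *Let $X_0$ have a density, let the adaptive filter settle, and let $(\tau,p)\to(0,0)$ with $p$ bounded below by a power of $\tau$. On $a^0\ne0$, the dimension has the following limits in probability. The condition on the filters refers to all nonzero filters in use.*

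| Noise | Filters | $(e_1,e_2,e_3)$ | Limit of $D$ |
|---|---|---|---|
| additive, scalar | $m_1\ne0$ | $(1,2,2)$ | 1 if $p\gg\tau^{1/2}$; 3 if $p\ll\tau^{1/2}$ |
| additive, scalar | $m_1=0$ | $(1,3,3)$ | 1 if $p\gg\tau$; 3 if $p\ll\tau$ |
| multiplicative, scalar | any | $(1,1,1)$ | 3 |
| additive, in $z$ only | $m_1=0\ne m_2$ | $(1,3,4)$ | 1 if $p\gg\tau$; 2 if $\tau^2\ll p\ll\tau$; 3 if $p\ll\tau^2$ |
| three independent noises, either type | any | $(1,1,1)$ | 3 |

*In particular, for $\tau^{1/2}\ll p\ll1$ and every settling filter, $D\to1$ for scalar additive noise and $D\to3$ for scalar multiplicative noise.*

*Proof.* Suppose that, in some fixed linear coordinates, the components of the series (3) have orders $f_1\le f_2\le f_3$, and that their leading coefficients form a map of generic rank 3. The definition by minors then gives $e_i=f_i$.

Put $\xi_0=\sum_ja_jB_j$. For scalar multiplicative noise, the leading term $\sigma\xi_0\mathbf x$ has rank 3. For independent noises, $G$ itself has generic rank 3. This gives the exponents in the third and fifth rows.

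For constant $G=\sigma\mathbf g$, put $\xi_1=\sum_ja_j\int_0^jB_u\,du$. The variables $\xi_0$ and $\xi_1$ are linearly independent linear forms in $Z$, and

$$Y^a=\varepsilon\sigma\xi_0\,\mathbf g+\varepsilon^2m_1F+\varepsilon^3\sigma\xi_1\,DF\,\mathbf g+O_{\mathbb P}(\varepsilon^4).$$

Take $\mathbf g=\mathbf e$, and use the coordinates $Y_x$, $Y_y-Y_x$, $Y_z-Y_x$. If $m_1\ne0$, the last two have order 2. Their leading coefficients have rank 2 in $\mathbf x$, because $DF(0)$ is invertible. If $m_1=0$, they have order 3, with leading coefficients

$$\sigma\xi_1\,(r-1-x-z,\ x+y-b),$$

which again have rank 2. This gives the first two rows.

Now take $\mathbf g=(0,0,1)$ and $m_1=0$. The $z$, $y$ and $x$ components begin with

$$\varepsilon\sigma\xi_0,\qquad-\varepsilon^3\sigma x\xi_1,\qquad\tfrac12\varepsilon^4m_2\,s\,(F_2-F_1).$$

For the last term we used the linearity of $F_1$. These coefficients have rank 3 in $(\xi_0,\xi_1,y)$, which gives the fourth row.

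Every step in the table falls under the flat case of Theorem 1. For $k=3$, take $V=\mathbb R^3$. For $k=1$, take $V=\mathbb R\mathbf g$, with $f=2$ for arbitrary filters and $f=3$ when all have $m_1=0$. For $k=2$, take $V=\{x=0\}$ and $f=4$. ∎

The gap between 1 and 3 has a geometric cause. Additive fluctuations accumulate along one line. Multiplicative fluctuations also lie along a line at each instant, but the line turns with the state and sweeps out an open set. Both noises have rank one, so the rank alone cannot separate them.

The undecomposed signal does not separate them either. If a law has a density, Lebesgue differentiation and (2) give $D\to3$ almost everywhere as $p\to0$.

With three independent Wiener processes, both staircases equal 3, and Theorem 2 provides the distinction. For every fixed nonzero filter and every $p\in(0,1)$, the stationary additive model has $D_0(p)=D_3^*(p)$. For the multiplicative model with $\sigma^2<2/3$, every stationary law without an atom at the origin has

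$$D_0(p)<D_3^*(p).$$

Indeed, constant $GG^{\mathsf T}$ would confine the process to finitely many points, which is impossible when the noise is nonzero.

Finally, Ref. [5] reports values above 3 and interprets them as additional degrees of freedom. Every limit in Theorem 1 is at most $N$, so such values cannot persist in these regimes. At finite radius they can occur for a smooth density in $\mathbb R^3$, where the leading bias has the sign of the Laplacian of the density [8].

## VI. CONCLUSIONS

For polynomial stochastic equations, the small-scale instantaneous dimension is an integer staircase determined by a Jacobian calculation. Its first step measures the dimension of the cone swept by the noise directions. Later steps record the orders at which the remaining directions appear. For scalar noise in Lorenz-63, this turns the numerical distinction of Ref. [5] into an exact gap between 1 and 3. For noise of any rank, a single fixed threshold characterizes state-independent covariance through the equality case of a sharp inequality.

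These statements are asymptotic and concern the infinite-sample estimator. They do not predict the values at the time step used in Ref. [5]. The MEMD is applied to records of fixed length, and Theorem 2 uses a fixed linear filter. Finite-sample error bounds, and the decomposition of a single record of growing length, are not treated here.
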